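\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\swapnumbers
\newtheorem{theorem}{Theorem}[section]
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newcommand{\cl}{\mathrm{cl}}

\title{\bf Serial Exchanges of Nearly Linear Length in Matroids}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Gabow's cyclic ordering conjecture says that any two disjoint bases of a rank-$r$ matroid admit a nested sequence of $r$ symmetric exchanges. Known exchange theorems give a sequence of length about $\log r$. We prove, for every matroid, that there is one of length $\Omega(r/(\log r\log\log r))$. For fixed $\varepsilon>0$, one can move $(\frac12-\varepsilon)r$ elements of each basis in steps of size $O(\log r\log\log r)$, and $\frac12r^{1-\varepsilon}$ elements in steps of size $O(\log\log r)$. These results follow from a new exchange property: every symmetric exchange of at most $(\frac12-\varepsilon)r$ elements can be enlarged by $O(\log r\log\log r)$ elements. In this property the constant $\frac12$ is best possible, and so is the step size up to a factor $(\log\log r)^2$. We do not settle the conjecture itself.
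\end{abstract}

\section{Introduction}

A {\bf cyclic ordering} of a rank-$r$ matroid $M$ is an arrangement of its elements around a circle in which each interval of length $r$ is a basis. Kajitani, Ueno, and Miyano \cite{KUM} proposed that a loopless matroid has such an ordering whenever $|X|/r(X)\le |E(M)|/r$ for every nonempty set $X$. This has been confirmed when $|E(M)|$ and $r$ are coprime \cite{HT}, for sparse paving matroids \cite{Bon}, and by McGuinness \cite{McG} for all paving matroids. The oldest case of the problem is $|E(M)|=2r$, where a stronger statement is expected.

\begin{conjecture}[Gabow \cite{Gab}; see also \cite{CM,Wie}]\label{con-gabow}
If $E(M)$ is the disjoint union of two bases $A$ and $B$, then $M$ has a cyclic ordering in which $A$ and $B$ are intervals.
\end{conjecture}

The conjecture is known for graphic matroids \cite{CM,KUM,Wie}, split matroids \cite{BS}, and regular matroids \cite{BMS}. Larson's recent counterexample to White's conjecture does not appear to affect it \cite{Lar}. Our concern is with what can be proved for \emph{all} matroids, and we measure this as follows.

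Let $B_1,\dots,B_k$ be pairwise disjoint bases, where $k\ge2$ and indices are read modulo $k$. An {\bf exchange} is a tuple $S=(S_1,\dots,S_k)$, with $S_i\subseteq B_i$, such that
\[
(B_i-S_i)\cup S_{i+1}\quad\text{is a basis for every } i .
\]
The sets $S_i$ have a common cardinality $|S|$, the {\bf size} of $S$. For $k=2$ this is the usual symmetric exchange of sets. We order exchanges by componentwise inclusion. A {\bf serial exchange} of {\bf length} $t$ is a strictly increasing chain of exchanges $S^0\subset S^1\subset\dots\subset S^t$ with $|S^0|=0$. It {\bf moves} $|S^t|$ elements, and its {\bf steps} have sizes $|S^a|-|S^{a-1}|$.

Conjecture \ref{con-gabow} says precisely that two disjoint bases always have a serial exchange of length $r$. Length one is Brualdi's exchange theorem \cite{Bru}. Kotlar and Ziv \cite{KZ} obtained two steps of size one, and Kotlar \cite{Kot} obtained three. A theorem of Oki and Schwarcz \cite{OS} implies that an exchange of size $m<r$ lies in a larger one of size at most $2m+1$, which gives length about $\log_2r$. We come within a polylogarithmic factor of the conjectured length. For $n\ge2$, let
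\[
\Lambda(n)=\ln n\cdot\ln(4\ln n).
\]

\begin{theorem}\label{the-main}
Let $A$ and $B$ be disjoint bases of a matroid $M$ of rank $r\ge3$, and let $0<\varepsilon<1$. Then $A$ and $B$ have
\begin{itemize}
\item[\rm(a)] a serial exchange of length at least $r/(15\Lambda(r))$;
\item[\rm(b)] a serial exchange which moves at least $(\frac12-\varepsilon)r$ elements in steps of size at most $2\lceil\Lambda(r)/\varepsilon\rceil$;
\item[\rm(c)] a serial exchange which moves at least $\frac12r^{1-\varepsilon}$ elements in steps of size at most $2\lceil\ln(4\ln r)/\varepsilon\rceil$;
\item[\rm(d)] if $M$ is representable over a field, a serial exchange which moves at least $\sqrt r-1$ elements in steps of size at most two.
\end{itemize}
\end{theorem}

This falls short of Conjecture \ref{con-gabow} in two ways. Our steps may have size greater than one, and they are only guaranteed to reach about half of the elements.

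Theorem \ref{the-main} comes from an extension property which holds for every exchange, however it was reached. It applies to any number of bases, as in the version of the conjecture proposed by B\'erczi, J\'anosik, and M\'atrav\"olgyi \cite{BJM}. It also allows us to prescribe the part of $B_1$ that may be used, as in the version proposed in \cite{KZ}.

\begin{theorem}\label{the-extend}
Let $S$ be an exchange of size $m$ for pairwise disjoint bases $B_1,\dots,B_k$ of a matroid $M$, and let $\emptyset\ne X\subseteq B_1-S_1$.
\begin{itemize}
\item[\rm(i)] Let $h\ge1$ and $n\ge\max\{2,|X|\}$ be integers. If $|X|>e^{\Lambda(n)/h}(k-1)m$, then there is an exchange $S'\supset S$ with $S'_1-S_1\subseteq X$ and $m<|S'|\le m+2h$.
\item[\rm(ii)] If $M$ is representable and $|X|>(k-1)^2m^2$, then there is such an exchange with $m<|S'|\le m+2$.
\end{itemize}
\end{theorem}

For extending arbitrary exchanges, the two shortcomings above cannot be avoided.

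\begin{theorem}\label{the-sharp}
Let $\ell$ be a prime, let $j\ge1$, and let $m=(\ell-1)^j$. There is a matroid of rank $r=m+\ell^j$, representable over $\mathbb Q$, with two disjoint bases having the following property. They have a serial exchange with $m$ steps of size one, and every exchange properly containing its last term has size at least $m+\ell$.
\end{theorem}

When $j=1$ we have $r=2m+1$, and the only possible next step moves all the remaining elements at once. So the constant $\frac12$ is the true threshold for extension. When $j=\lceil\ell\ln(1/\varepsilon)\rceil$ we have $m\le\varepsilon r$ and $\ln r=O_\varepsilon(\ell\ln\ell)$. The next step must then have size $\Omega_\varepsilon(\log r/\log\log r)$.

Several ideas below come from elsewhere. Exchanging along a shortest cycle of an exchange digraph is standard in matroid intersection. Cycles in such a digraph were used by Akrami, Liu, Raj, and V\'egh \cite{ALRV} to prove equitability, which is a consequence of Conjecture \ref{con-gabow}. Proposition \ref{pro-acyclic} is a matroid analogue of the acyclic subgraph bound in index coding \cite{BBJK}. Section \ref{sec-digraph} adapts the ball-growing argument of Seymour \cite{Sey}. The entrywise product in Proposition \ref{pro-linear} is a familiar device for low-rank matrices (see \cite{CPR}). Products of directed cycles, which we use for Theorem \ref{the-sharp}, appear in network coding in \cite{GR}.

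Our matroid terminology is that of \cite{Oxl}. For a basis $R$ and an element $y\notin R$, the unique circuit in $R+y$ is denoted by $C(y,R)$. Cycles in digraphs are always directed, and a loop is a cycle of length one. A set of vertices is {\bf acyclic} if it induces no cycle. We write $[n]=\{1,\dots,n\}$.

\subsection{Idea behind the proof}

Consider $K_4$ with vertices $a,b,c,d$ and the spanning trees $A=\{ab,bc,cd\}$ and $B=\{ac,ad,bd\}$. Exchanging $bc$ with $ad$ produces the trees $\{ab,ad,cd\}$ and $\{ac,bc,bd\}$. No single exchange among the four unmoved edges is now possible. Draw an arc from each unmoved edge to every unmoved edge in its fundamental circuit with respect to the other tree. The result is the cycle
\[
ab\to ac\to cd\to bd\to ab ,
\]
and exchanging along this cycle is a legitimate step of size two.

In general, a shortest cycle in this digraph is a legitimate step, so we need to find short cycles. Suppose $m$ elements of each basis have been moved. We show that any $m+1$ unmoved elements of $A$ carry a cycle. If they did not, then following the arcs would show that these $m+1$ elements of a basis could be replaced by only $m$ moved elements without loss of rank. On the other hand, a digraph with no short cycle has an acyclic set containing nearly all its vertices. There are $r-m$ unmoved elements of $A$, so a short cycle must exist until $m$ is close to $r/2$.

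\section{The exchange digraph}\label{sec-exchange}

In this section, $R_1,\dots,R_k$ are pairwise disjoint bases of a rank-$r$ matroid $M$, and $U_i\subseteq R_i$ for each $i$. We think of the elements of $U_i$ as available. Let
\[
F=\bigcup_{i=2}^k(R_i-U_i)\qquad\text{and}\qquad f=|F| .
\]
Let $D$ be the digraph on $U_1\cup\dots\cup U_k$ with an arc from $y\in U_{i+1}$ to $x\in U_i$ whenever $x\in C(y,R_i)$. Every arc lowers the index by one. Hence a cycle of $D$ has the same number of vertices in each $U_i$, and we call this number its {\bf width}.

\begin{observation}\label{obs-cycle}
If $D$ has a cycle of width at most $s$, then there are nonempty sets $T_i\subseteq U_i$, of a common size at most $s$, such that $(R_i-T_i)\cup T_{i+1}$ is a basis for every $i$.
\end{observation}

\begin{proof}
Take a shortest cycle of $D$, and let $T_i$ be its set of vertices in $U_i$. The only arcs between its vertices are its own, since any other arc would close a shorter cycle. Let $x\in T_i$, and let $y\in T_{i+1}$ be the predecessor of $x$ on the cycle. Then $C(y,R_i)\cap T_i=\{x\}$, so $x\in\cl((R_i-T_i)+y)$. Thus the $r$-element set $(R_i-T_i)\cup T_{i+1}$ spans $R_i$, and is therefore a basis.
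\end{proof}

Let $D^*$ be the digraph on $U_1$ with an arc from $x$ to $x'$ whenever $D$ has a walk of length $k$ from $x$ to $x'$. It may have loops. A cycle of length $s$ in $D^*$ gives a closed walk of length $sk$ in $D$, and hence a cycle of width at most $s$.

\begin{proposition}\label{pro-acyclic}
Every acyclic set of $D^*$ has at most $f$ vertices.
\end{proposition}

\begin{proof}
Let $Z$ be acyclic in $D^*$, and let $D_Z$ be the subdigraph of $D$ induced by $Z\cup U_2\cup\dots\cup U_k$. A cycle of $D_Z$ would visit $Z$ at every $k$th step, giving a closed walk in $D^*$ within $Z$. So $D_Z$ has no cycle.

Let $W=(R_1-Z)\cup F$. Every element of $R_1\cup\dots\cup R_k$ either belongs to $W$ or is a vertex of $D_Z$. A vertex $y\in U_{i+1}$ of $D_Z$ is spanned by $C(y,R_i)-y$, and each element of this set either belongs to $W$ or is an out-neighbour of $y$ in $D_Z$. List the vertices of $D_Z$ so that each comes after all of its out-neighbours. By induction along this list, every vertex of $D_Z$ lies in $\cl(W)$.

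In particular, $Z\subseteq\cl(W)$, and hence $R_1\subseteq\cl(W)$. It follows that $r\le|W|=r-|Z|+f$.
\end{proof}

For representable matroids, the same argument gives a bound on the rank of a matrix.

\begin{proposition}\label{pro-linear}
If $M$ is representable and $D^*$ has no cycle of length at most two, then $|U_1|\le f^2$.
\end{proposition}

\begin{proof}
Regard the elements of $M$ as vectors, and let $V$ be the span of $(R_1-U_1)\cup F$. Each $y\in U_{i+1}$ is a linear combination of $R_i$, and so it is congruent modulo $V$ to a linear combination of its out-neighbours in $D$. Substituting $k$ times, we obtain scalars $\Gamma_{xx'}$ such that, for all $x\in U_1$,
\[
x\equiv\sum_{x'\in U_1}\Gamma_{xx'}\,x'\pmod V ,
\]
where $\Gamma_{xx'}=0$ unless $D^*$ has an arc from $x$ to $x'$.

The rows of $L=I-\Gamma$ are linear relations among the elements of $U_1$ modulo $V$. Since $U_1$ spans the quotient by $V$ and $\dim V\le r-|U_1|+f$, these relations form a space of dimension at most $f$. Thus $\mathrm{rank}(L)\le f$.

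By hypothesis, $L_{xx}=1$ for all $x$, and $L_{xx'}L_{x'x}=0$ for $x\ne x'$. So the entrywise product of $L$ and $L^T$ is the identity matrix. This product is a submatrix of $L\otimes L^T$, whence $|U_1|\le\mathrm{rank}(L)^2\le f^2$.
\end{proof}

\section{Digraphs with no short cycles}\label{sec-digraph}

\begin{proposition}\label{pro-digraph}
Let $n\ge2$ and $h\ge1$ be integers. A digraph with $N\le n$ vertices and no cycle of length at most $2h$ has an acyclic set of size at least $Ne^{-\Lambda(n)/h}$.
\end{proposition}

\begin{proof}
Let $\gamma=\ln(4\ln n)/h$, so that $e^{\Lambda(n)/h}=n^\gamma$. We may assume that $N\ge1$, and it suffices to find an acyclic set of size at least $N^{1-\gamma}$. There are no loops, so a single vertex will do if $\gamma\ge1$ or $N=1$. We therefore assume that $\gamma<1$ and $N\ge2$, and use induction on $N$, keeping $n$ and $h$ fixed.

Choose a vertex $v$. Let $Q_i$ be the set of vertices reachable from $v$ by a path of length at most $i$, and let $N_i=|Q_i|$. No vertex of $Q_h-v$ can reach $v$ by a path of length at most $h$, for this would give a cycle of length at most $2h$. So after reversing all arcs if necessary, we may assume that
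\[
N_h\le\frac{N+1}2\le\frac{3N}4 .
\]
Let $z_i=\ln(N/N_i)$. Then $z_0\le\ln n$, and
\[
(1-\gamma)^hz_0\le e^{-\gamma h}\ln n=\frac14<\ln\frac43\le z_h .
\]
Consequently, there is an $i\in\{0,\dots,h-1\}$ for which $z_{i+1}\ge(1-\gamma)z_i$. Equivalently,
\begin{equation}\label{eq-growth}
N_i^{1-\gamma}\ge N_{i+1}N^{-\gamma}.
\end{equation}

Both $Q_i$ and the complement of $Q_{i+1}$ are nonempty and have fewer than $N$ vertices. By induction they contain acyclic sets of sizes at least $N_i^{1-\gamma}$ and $(N-N_{i+1})^{1-\gamma}$, respectively. No arc goes from $Q_i$ to the complement of $Q_{i+1}$, so the union of these two sets is acyclic. By (\ref{eq-growth}), its size is at least
\[
N_{i+1}N^{-\gamma}+(N-N_{i+1})N^{-\gamma}=N^{1-\gamma}. \qedhere
\]
\end{proof}

\section{Proofs of Theorems \ref{the-main} and \ref{the-extend}}

\subsection{Extending an exchange}

\begin{proof}[Proof of Theorem \ref{the-extend}]
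For each $i$, let $R_i=(B_i-S_i)\cup S_{i+1}$. These are pairwise disjoint bases. Let $U_1=X$, and let $U_i=B_i-S_i$ for $i=2,\dots,k$. In the notation of Section \ref{sec-exchange}, we have $f=(k-1)m$.

In case (i), suppose that $D^*$ has no cycle of length at most $2h$. By Proposition \ref{pro-digraph}, it has an acyclic set of size at least $|X|e^{-\Lambda(n)/h}>f$, contrary to Proposition \ref{pro-acyclic}. Hence $D$ has a cycle of width at most $2h$. In case (ii), Proposition \ref{pro-linear} shows that $D$ has a cycle of width at most two.

In either case, let $T_1,\dots,T_k$ be the sets given by Observation \ref{obs-cycle}, and let $S_i'=S_i\cup T_i$. Then
\[
(B_i-S_i')\cup S'_{i+1}=(R_i-T_i)\cup T_{i+1}
\]
is a basis for every $i$. So $S'$ is an exchange with the required properties.
\end{proof}

\subsection{Building a serial exchange}

\begin{corollary}\label{cor-serial}
Let $B_1,\dots,B_k$ be pairwise disjoint bases, let $K\subseteq B_1$ have cardinality $n\ge2$, and let $h\ge1$ be an integer. There is a serial exchange, using no element of $B_1-K$, whose steps have size at most $2h$ and which moves at least
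\[
\frac{n}{1+(k-1)e^{\Lambda(n)/h}}
\]
elements.
\end{corollary}

\begin{proof}
Start with the empty exchange. As long as the size $m$ of the current exchange $S$ is less than the stated bound, we have $n-m>e^{\Lambda(n)/h}(k-1)m$. So Theorem \ref{the-extend}(i), applied with $X=K-S_1$, supplies a further step.
\end{proof}

\begin{proof}[Proof of Theorem \ref{the-main}]
For (a), (b), and (c), we apply Corollary \ref{cor-serial} with $k=2$ and $K=B_1=A$.

For (a), take $h=\lceil\Lambda(r)\rceil$. Since $\Lambda(r)\ge1$, the steps have size at most $4\Lambda(r)$. At least $r/(1+e)$ elements are moved, and $4(1+e)<15$.

For (b), take $h=\lceil\Lambda(r)/\varepsilon\rceil$. The number of elements moved is at least $r/(1+e^\varepsilon)\ge(\frac12-\frac\varepsilon4)r$.

For (c), take $h=\lceil\ln(4\ln r)/\varepsilon\rceil$. Then $e^{\Lambda(r)/h}\le r^\varepsilon$, so at least $r/(1+r^\varepsilon)\ge\frac12r^{1-\varepsilon}$ elements are moved.

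For (d), start with the empty exchange and apply Theorem \ref{the-extend}(ii), with $X=A-S_1$, for as long as $r-m>m^2$. At the end we have $(m+1)^2>m^2+m\ge r$.
\end{proof}

These serial exchanges can be found in polynomial time from an independence oracle, since each step is a search for a shortest cycle in $D$.

We now return to circular arrangements. Suppose $|E(M)|=kr$. There are $r$ ways to cut a cyclic permutation of $E(M)$ into $k$ intervals of length $r$. The permutation is a cyclic ordering exactly when all $r$ of them are partitions into bases.

\begin{corollary}
Let $M$ have rank $r\ge3$, and let $E(M)$ be the disjoint union of bases $B_1,\dots,B_k$, where $k\ge2$. There is a cyclic permutation of $E(M)$, in which $B_1,\dots,B_k$ are consecutive intervals, that can be cut into $k$ bases in at least $r/(11k\Lambda(r))$ ways.
\end{corollary}

\begin{proof}
Corollary \ref{cor-serial}, with $K=B_1$ and $h=\lceil\Lambda(r)\rceil$, gives a serial exchange $S^0\subset\dots\subset S^t$ which moves at least $r/(ek)$ elements in steps of size at most $4\Lambda(r)$. Thus $t\ge r/(11k\Lambda(r))$. Order each $B_i$ so that all the sets $S_i^a$ are initial segments, and place $B_1,\dots,B_k$ around the circle in this order. For $a=0,\dots,t-1$, cutting each $B_i$ just after its first $|S^a|$ elements produces the bases $(B_i-S^a_i)\cup S^a_{i+1}$. These $t$ ways of cutting are distinct, since $|S^0|<\dots<|S^{t-1}|<r$.
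\end{proof}

\section{Proof of Theorem \ref{the-sharp}}

For a matrix $G$, we write $G[Y,Z]$ for the submatrix with row set $Y$ and column set $Z$. The empty matrix has determinant one.

Let $N=\ell^j$. Let $P$ be the permutation matrix indexed by $\mathbb Z_\ell$ with $P_{u,u+1}=1$ for all $u$, and define
\[
L=(I_\ell-P)^{\otimes j}\qquad\text{and}\qquad T=I_N-L .
\]
These are rational matrices indexed by $\mathbb Z_\ell^j$, and $L$ has rank $(\ell-1)^j=m$.

\medskip\noindent{\bf (A)}\quad{\sl The matrix $T$ is invertible. If $Y\ne\emptyset$ and $\det T[Y,Y]\ne0$, then $|Y|\ge\ell$.}

\begin{proof}
Let $\zeta$ be a primitive $\ell$th root of unity. Each eigenvalue of $L$ is a product of $j$ numbers of the form $1-\zeta^a$, and so lies in the ideal of $\mathbb Z[\zeta]$ generated by $1-\zeta$. This ideal is proper because $\ell$ is prime. Hence $1$ is not an eigenvalue of $L$, and $T$ is invertible.

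We have $T_{uv}\ne0$ only if $v-u$ is a nonzero vector with entries in $\{0,1\}$. If $\det T[Y,Y]\ne0$, then there are distinct $u_1,\dots,u_c\in Y$ such that $T_{u_1u_2},\dots,T_{u_cu_1}$ are all nonzero. Some coordinate increases by one at least once along this cycle. To return to its initial value modulo $\ell$, it must do so at least $\ell$ times. Thus $|Y|\ge c\ge\ell$.
\end{proof}

\noindent{\bf (B)}\quad{\sl There is a factorization $L=UV$ over $\mathbb Q$, with $U$ of size $N\times m$ and $V$ of size $m\times N$, such that all trailing principal minors of $I_m-VU$ are nonzero.}

\begin{proof}
Start with any factorization of these sizes. Then $\det(I_m-VU)=\det T\ne0$. For an invertible matrix $Q$, replacing $(U,V)$ by $(UQ,Q^{-1}V)$ conjugates $I_m-VU$ by $Q$. After clearing powers of $\det Q$, the product of the trailing principal minors of the conjugate is a polynomial in the entries of $Q$. This polynomial is not identically zero, since some complex $Q$ makes the conjugate triangular with nonzero diagonal. So it is nonzero at some invertible rational $Q$.
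\end{proof}

Let $r=m+N$ and
\[
G=\begin{pmatrix}I_m&V\\ U&I_N\end{pmatrix}.
\]
Then $\det G=\det T\ne0$. Let $M$ be the column matroid of $[\,I_r\mid G\,]$. Let $A=\{a_1,\dots,a_r\}$ consist of the columns of $I_r$, and let $B=\{b_1,\dots,b_r\}$ consist of the columns of $G$. These are disjoint bases. For subsets $Y,Z\subseteq[r]$ of equal size, the pair $(\{a_i:i\in Y\},\{b_i:i\in Z\})$ is an exchange if and only if
\begin{equation}\label{eq-minors}
\det G[Y,Z]\ne0\qquad\text{and}\qquad\det G\big[[r]-Y,\,[r]-Z\big]\ne0 .
\end{equation}

Suppose $Y=Z=[i]$, where $0\le i\le m$. The first determinant in (\ref{eq-minors}) equals one. By taking the Schur complement of the block $I_N$, we see that the second is the trailing principal minor of $I_m-VU$ of order $m-i$, which is nonzero by (B). These exchanges form a serial exchange with $m$ steps of size one.

Finally, consider an exchange properly containing the last of them. It is given by $Y=[m]\cup Y'$ and $Z=[m]\cup Z'$, where $Y'$ and $Z'$ are nonempty sets of indices from the second block. The second determinant in (\ref{eq-minors}) is then a minor of $I_N$, which forces $Y'=Z'$. By taking the Schur complement of the block $I_m$, we see that the first determinant equals $\det T[Y',Y']$. It now follows from (A) that $|Y'|\ge\ell$, and so the exchange has size at least $m+\ell$. \qed

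\end{document}
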